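\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{observation}{Observation}

\title{List coloring the incidentors of directed multigraphs:\\ a proof of Vizing's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An incidentor of a directed multigraph is one of the two halves of an arc. Suppose that every arc $e$ has a weight $w(e)$ and a list of integers. We wish to color the incidentors from these lists so that the colors at each vertex are distinct and the color increases by at least $w(e)$ along each arc $e$. We prove that lists of size $\Delta+w(e)$ always suffice, where $\Delta$ is the maximum degree. This bound is tight. It confirms a conjecture of Vizing, previously known for even $\Delta$ and for $\Delta=3$.
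\end{abstract}

\section{Introduction}

All multigraphs in this paper are finite and loopless. Let $G$ be a directed multigraph. An arc $e$ from $u$ to $v$ consists of two \emph{incidentors}: the \emph{initial} incidentor $(u,e)$, located at $u$, and the \emph{final} incidentor $(v,e)$, located at $v$. They are the \emph{mates} of each other. The \emph{degree} $d(v)$ is the number of incidentors at $v$, and $\Delta$ denotes the maximum degree. Paths, cycles and connectivity always refer to the underlying undirected multigraph.

Suppose that each arc $e$ has a non-negative integer \emph{weight} $w(e)$. An \emph{incidentor coloring} is an assignment $c$ of integers to the incidentors such that those at a common vertex receive distinct colors, and
\[
c(v,e)-c(u,e)\geq w(e)\qquad\text{for every arc $e$ from $u$ to $v$.}
\]
This notion was introduced by Pyatkin~\cite{P97} to model a network in which messages can be stored between their emission and their reception. Colors are time slots, and each vertex handles one message at a time. Arbitrary weights were studied by Vizing and Pyatkin~\cite{VP06}. When all weights equal $k$, the colors $1,\dots,\Delta+k$ always suffice (see~\cite{P02}).

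In the list version of the problem, each arc $e$ comes with a set $L(e)$ of integers, and an \emph{$L$-coloring} is an incidentor coloring in which both incidentors of every arc $e$ take their colors from $L(e)$. This version goes back to Vizing~\cite{V00}, and so does the conjecture that it requires no additional color. We state it in its weighted form (see~\cite{P08,P13}).

\begin{conjecture}[Vizing]\label{conj:vizing}
Every weighted directed multigraph of maximum degree $\Delta$ has an $L$-coloring, provided that $|L(e)|\geq \Delta+w(e)$ for every arc $e$.
\end{conjecture}

The bound cannot be lowered. Indeed, take $\Delta$ arcs of weight $k$ leaving a common vertex, all with the list $\{1,\dots,\Delta+k-1\}$. Some initial incidentor must receive a color at least $\Delta$, and then its mate cannot be colored.

Conjecture~\ref{conj:vizing} is known in two cases.

\begin{theorem}[Vizing~\cite{V00}]\label{thm:even}
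Conjecture~\ref{conj:vizing} holds for even $\Delta$. In particular, lists of size $\Delta+w(e)+1$ suffice for every $\Delta$.
\end{theorem}

\begin{theorem}[Pyatkin~\cite{P08}]\label{thm:three}
Conjecture~\ref{conj:vizing} holds for $\Delta=3$.
\end{theorem}

To our knowledge, it has remained open for every odd $\Delta\geq5$. We settle all cases.

\begin{theorem}\label{thm:main}
Every weighted directed multigraph of maximum degree $\Delta$ has an $L$-coloring, provided that $|L(e)|\geq \Delta+w(e)$ for every arc $e$.
\end{theorem}

The proof does not use Theorems~\ref{thm:even} and~\ref{thm:three}, but it starts from the natural argument for even $\Delta$, which rests on Petersen's $2$-factor theorem~\cite{P1891}. One removes a $2$-factor, lets one end of each of its arcs take an extreme color of its list, and postpones the other end until everything else is colored. Balancing the priorities at the two ends of an edge in this way is also familiar from Galvin's theorem~\cite{G95}. For odd $\Delta$ a $2$-factor need not exist. We get around this by proving a stronger statement, in which one color is forbidden at one vertex. This disposes of bridges. We then show that the forbidden color can be passed on through the induction, by switching along an alternating path that leads to an odd cycle.

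\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first restate the problem without weights. Let $\Delta\geq1$ be an integer. A \emph{$\Delta$-system} is a directed multigraph of maximum degree at most $\Delta$ in which every incidentor has its own list of exactly $\Delta$ integers. The list of an initial incidentor is read in increasing order, and the list of a final incidentor in decreasing order. The \emph{rank} of a color in a list is its position in that order, and the color of rank~$1$ is the \emph{first color}. A coloring of the incidentors from their lists is \emph{good} if
\begin{itemize}
\item the incidentors at any vertex have distinct colors, and
\item the ranks of the colors of any two mates sum to at most $\Delta+1$.
\end{itemize}

\begin{theorem}\label{thm:strong}
Let $G$ be a $\Delta$-system, let $u$ be a vertex with $d(u)\leq\Delta-1$, and let $\gamma$ be an integer. Then $G$ has a good coloring in which no incidentor at $u$ has color $\gamma$.
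\end{theorem}

We say that $\gamma$ is \emph{forbidden at $u$}. Since $u$ can be a new isolated vertex, Theorem~\ref{thm:strong} shows that every $\Delta$-system has a good coloring.

This implies Theorem~\ref{thm:main}. For an arc $e$ of weight $w$, choose colors $\ell_1<\dots<\ell_{\Delta+w}$ in $L(e)$. Give the list $\{\ell_1,\dots,\ell_\Delta\}$ to its initial incidentor and the list $\{\ell_{w+1},\dots,\ell_{w+\Delta}\}$ to its final incidentor. If a good coloring uses the ranks $r$ and $s$ on these incidentors, then their colors are $\ell_r$ and $\ell_{w+\Delta+1-s}$. As $r+s\leq\Delta+1$, the second index exceeds the first by at least $w$, and hence so does the second color.

It remains to prove Theorem~\ref{thm:strong}. We begin with two simple observations in its setting. The first holds because at most $\Delta-1$ colors are excluded for any incidentor.

\begin{observation}\label{obs:last}
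In any partial coloring, an uncolored incidentor at a vertex $v$ has a color in its list that is not used at $v$ and is not forbidden at $v$. If its mate has its first color, then any such choice satisfies the rank condition.
\end{observation}

The next observation is the only place where the orders of the lists matter.

\begin{observation}\label{obs:opposite}
Every odd cycle has a vertex at which one of the two incidentors of the cycle is initial and the other is final. If these two incidentors have the same first color $\alpha$, then their lists have no common color other than $\alpha$.
\end{observation}

\begin{proof}
Without such a vertex, every vertex of the cycle would be a source or a sink of the cycle, which would then be bipartite. For the second statement, $\alpha$ is the minimum of one list and the maximum of the other.
\end{proof}

We also need two lemmas on undirected multigraphs. We identify a set $F$ of edges with the spanning subgraph that it defines. We write $e(A,B)$ for the number of edges between disjoint vertex sets $A$ and $B$, and $f(A)$ for $\sum_{v\in A}f(v)$.

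Recall Tutte's $f$-factor theorem~\cite{T52,T54}. Let $H$ be a multigraph and $f$ a non-negative integer function on $V(H)$. For disjoint $S,T\subseteq V(H)$, call a component $Q$ of $H-(S\cup T)$ \emph{odd} if $f(Q)+e(Q,T)$ is odd, let $q(S,T)$ be the number of odd components, and put
\[
\delta(S,T)=f(S)-f(T)+\sum_{v\in T}d_{H-S}(v)-q(S,T).
\]
Then $H$ has a spanning subgraph with degree $f(v)$ at every vertex $v$ if and only if $\delta(S,T)\geq0$ for all $S$ and $T$. Moreover, $\delta(S,T)\equiv f(V(H))\pmod 2$.

The first lemma is a variant of B\"abler's theorem~\cite{B38} on $2$-factors of bridgeless regular graphs, and its proof is the usual count.

\begin{lemma}\label{lem:factor}
Let $\Delta\geq3$, and let $H$ be a $2$-edge-connected multigraph with at least two vertices. Let $u$ and $z$ be vertices of degree less than $\Delta$, possibly equal, and suppose that all other vertices have degree $\Delta$. Then $H$ has a spanning subgraph that is the vertex-disjoint union of a path from $z$ to $u$ and some cycles. The path is a single vertex if $z=u$.
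\end{lemma}

\begin{proof}
Let $a(v)$ be the number of times that $v$ occurs in the pair $(u,z)$, and let $f=2-a$. We need a spanning subgraph with degrees $f$. Put $\theta=2/\Delta$. If $a(v)=0$, then $f(v)=\theta d(v)$. If $a(v)>0$, then $0<\theta d(v)<2$, and therefore
\begin{equation}\label{eq:error}
|f(v)-\theta d(v)|<a(v).
\end{equation}

Let $S$ and $T$ be disjoint vertex sets. Since $f(V(H))$ is even, $\delta(\emptyset,\emptyset)=0$, so assume that $S\cup T\neq\emptyset$. Let $R=V(H)\setminus(S\cup T)$ and $D=\sum_{v\in T}d_{H-S}(v)$. We have
\[
d(S)\geq e(S,T)+e(S,R),\qquad d(T)=e(S,T)+D,\qquad D\geq e(T,R).
\]
For each component $Q$ of $H[R]$, let $m(Q)=\theta\, e(S,Q)+(1-\theta)\,e(T,Q)$. The relations above give
\begin{equation}\label{eq:delta}
\delta(S,T)\;\geq\;\sum_{Q\text{ odd}}\bigl(m(Q)-1\bigr)\;+\sum_{Q\text{ not odd}}m(Q)\;-\sum_{v\in S\cup T}|f(v)-\theta d(v)|.
\end{equation}

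At least two edges leave each $Q$, so $m(Q)>0$. If $Q$ is odd and $a(Q)=0$, then $e(T,Q)$ is odd. Thus either $e(T,Q)\geq3$, or $e(T,Q)=1$ and $e(S,Q)\geq1$. In both cases $m(Q)\geq1$, because $\theta\leq2/3$.

Hence every component with $a(Q)=0$ makes a non-negative contribution to~\eqref{eq:delta}, and every other component contributes more than $-a(Q)$. With~\eqref{eq:error}, this yields $\delta(S,T)>-a(V(H))=-2$. As $\delta(S,T)$ is even, it is non-negative.
\end{proof}

The second lemma uses an alternating tree and a blossom, as in Edmonds' matching algorithm~\cite{E65}.

\begin{lemma}\label{lem:cycle}
Let $\Delta\geq3$, and let $H$ be a $2$-edge-connected multigraph in which a vertex $u$ has degree $\Delta-1$ and all other vertices have degree $\Delta$. Put $b(u)=1$, and $b(v)=2$ for $v\neq u$. Then there are an odd cycle $C$ and a set $F_0\subseteq E(H)\setminus E(C)$ such that
\[
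d_{F_0}(v)=
\begin{cases}
b(v)-1&\text{if $v\in V(C)$,}\\
b(v)&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:factor} with $z=u$, we can color the edges red and blue so that $u$ meets no red edge and every other vertex meets exactly two. Consider a maximal tree rooted at $u$ in which the edges from a vertex of even depth to its children are blue, and the edges from a vertex of odd depth to its children are red. Let $X$ and $Y$ be its sets of vertices of even and of odd depth.

We claim that some blue edge has both ends in $X$, or some red edge has both ends in $Y$. Suppose not. By maximality, every red edge meeting $Y$ then has its other end in $X$, and every blue edge meeting $X$ has its other end in $Y$. Counting the edges of each kind gives
\[
2|Y|\leq 2(|X|-1)\qquad\text{and}\qquad(\Delta-2)|X|+1\leq(\Delta-2)|Y|,
\]
and these inequalities are incompatible.

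An edge given by the claim closes an odd cycle $C$ with the tree. Let $t$ be the vertex of $C$ closest to the root, and let $P$ be the path of the tree from $u$ to $t$. Every vertex of $C$ other than $t$ meets one red and one blue edge of $C$. The two edges of $C$ at $t$ are both blue if $t\in X$, and both red if $t\in Y$.

Now switch the colors along $P$, which shares no edge with $C$. Afterwards every vertex $v\neq t$ has red degree $b(v)$. The red degree of $t$ is $b(t)-1$ if $t\in X$, and $b(t)+1$ if $t\in Y$. Hence the red edges outside $C$ form the required set $F_0$.
\end{proof}

We now prove Theorem~\ref{thm:strong}. Suppose that $(G,u,\gamma)$ is a counterexample with $\Delta$ minimum and, subject to this, with as few arcs as possible. Then $G$ has an arc, and we may assume that no vertex other than $u$ is isolated. We construct a good coloring in four steps.

\medskip
\noindent\textbf{Step 1:} reduce to a $2$-edge-connected, almost regular multigraph.\\
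\textbf{Step 2:} choose a set $F$ of arcs and color one incidentor of each.\\
\textbf{Step 3:} color a $(\Delta-2)$-system by induction.\\
\textbf{Step 4:} color the postponed incidentors.

\subsection*{Step 1: reduce to a $2$-edge-connected, almost regular multigraph}

Suppose that a component $K$ of $G$ does not contain $u$. Take an incidentor $(v,e)$ of $K$ and give it its first color. By minimality, $K-e$ has a good coloring with this color forbidden at $v$. Observation~\ref{obs:last} lets us color the mate of $(v,e)$. Since $G-V(K)$ can also be colored by minimality, we obtain a contradiction. Thus $G$ is connected.

Suppose next that $G$ has a bridge $e$. Let $G_1$ and $G_2$ be the components of $G-e$, with $u$ in $G_1$, and let $v$ be the end of $e$ in $G_2$. Give $(v,e)$ its first color. By minimality, we can color $G_2$ with this color forbidden at $v$, and $G_1$ with $\gamma$ forbidden at $u$. Observation~\ref{obs:last} again completes the coloring, a contradiction.

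Thus $G$ is $2$-edge-connected. In particular $d(u)\geq2$, and so $\Delta\geq3$.

Define the \emph{capacity} of $u$ to be $\Delta-1$, and that of every other vertex to be $\Delta$. As long as two distinct vertices have degree below their capacities, join them by a new arc with arbitrary lists. This preserves $2$-edge-connectivity, and it suffices to color the enlarged system, which we still call $G$. Now at most one vertex has degree below its capacity. From here on, we use only the minimality of $\Delta$.

\subsection*{Step 2: choose a set $F$ of arcs and color one incidentor of each}

To \emph{traverse} a path or a cycle means to follow it in a chosen direction, regardless of the directions of its arcs. On each arc, the incidentor met first is called \emph{low} and its mate is called \emph{high}. Every low incidentor receives its first color. The high incidentors stay uncolored until Step~4.

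In each of the three cases below, we traverse a set $F$ of arcs in such a way that $u$ has no low incidentor and every other vertex has exactly one. The only exception is in Case~2, where one vertex $x$ has one additional low incidentor. We put $\varphi(u)=\gamma$. For $v\neq u$, we let $\varphi(v)$ be the color of the low incidentor at $v$, disregarding the additional one. In each case we also define a multigraph $G'$ of maximum degree at most $\Delta-2$, a vertex $u'$ of degree at most $\Delta-3$ in $G'$, and a color $\gamma'$.

\medskip
\noindent\textbf{Case 1:} some vertex $z$ has degree below its capacity.

Let $F$ be given by Lemma~\ref{lem:factor}. Traverse its path from $z$ to $u$, and its cycles in any direction. Then $G-F$ has maximum degree at most $\Delta-2$. (If $z=u$, then $u$ meets no arc of $F$, but $d(u)\leq\Delta-2$.) Let $G'$ consist of $G-F$ and a new isolated vertex $u'$, and choose $\gamma'$ arbitrarily.

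\medskip
If Case~1 does not occur, then Lemma~\ref{lem:cycle} applies and gives $C$ and $F_0$. By Observation~\ref{obs:opposite}, $C$ has a vertex $x$ at which its two incidentors $g$ and $h$ are of opposite kinds, one initial and one final. If $x\neq u$, then $F_0$ has exactly one incidentor $k$ at $x$, and we let $\alpha$ be the first color of $k$. If $x=u$, then $F_0$ has no incidentor at $x$, and we let $\alpha=\gamma$. Finally, let $M$ be the perfect matching of the path $C-x$.

\medskip
\noindent\textbf{Case 2:} at least one of $g$ and $h$ has a first color different from $\alpha$.

Let $F=F_0\cup(E(C)\setminus M)$. Then $d_F(x)=b(x)+1$, and $d_F(v)=b(v)$ for $v\neq x$.

Suppose first that $x=u$. Then $F$ is a $2$-factor containing $g$ and $h$. Traverse its cycles so that the low incidentor at $u$ has a first color different from $\gamma$. This is the additional low incidentor.

Suppose now that $x\neq u$. In $F$, the vertex $u$ has degree~$1$, the vertex $x$ has degree~$3$, and all others have degree~$2$. Hence $F$ consists of a path $P$ from $x$ to $u$, a cycle $Z$ meeting $P$ only in $x$, and further cycles disjoint from these. The incidentors of $F$ at $x$ are $g$, $h$ and $k$, and their first colors are not all equal. Therefore one of the two incidentors of $Z$ at $x$ has a first color different from that of the incidentor of $P$ at $x$. Traverse $Z$ so that this incidentor is low, and regard it as the additional one. Traverse $P$ from $x$ to $u$, and the other cycles in any direction.

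In both situations, the additional low incidentor has a color $\gamma'\neq\varphi(x)$. Put $G'=G-F$ and $u'=x$. In $G'$, the vertex $x$ has degree $\Delta-3$ and all other vertices have degree $\Delta-2$.

\medskip
\noindent\textbf{Case 3:} both $g$ and $h$ have first color $\alpha$.

Let $F=F_0\cup M$. Then $d_F(x)=b(x)-1$, and $d_F(v)=b(v)$ for $v\neq x$. So $F$ consists of a path from $x$ to $u$, trivial if $x=u$, and cycles disjoint from it. Traverse the path from $x$ to $u$, and the cycles in any direction. Then $\varphi(x)=\alpha$, and $x$ has no high incidentor.

In $G-F$, the vertex $x$ has degree $\Delta-1$ and all other vertices have degree $\Delta-2$. Let $e$ be the arc containing $g$, let $u'$ be its end other than $x$, and let $g'$ be the mate of $g$. Note that $e\notin F$. Give $g'$ the color $\gamma'$ of least rank in its list that differs from $\varphi(u')$. This rank is at most~$2$. We leave $g$ uncolored until Step~4, and put $G'=G-F-e$. In $G'$, the vertex $u'$ has degree $\Delta-3$ and all other vertices have degree $\Delta-2$. The incidentor $h$ belongs to $G'$.

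\subsection*{Step 3: color a $(\Delta-2)$-system by induction}

For each incidentor of $G'$, located at a vertex $v$, delete $\varphi(v)$ from its list if present, and keep the first $\Delta-2$ of the remaining colors. This makes $G'$ a $(\Delta-2)$-system. By the minimality of $\Delta$, it has a good coloring with $\gamma'$ forbidden at $u'$.

Every color used in Step~2 at a vertex $v$ equals $\varphi(v)$, except for the color $\gamma'$ at $u'$ in Cases~2 and~3, and that color differs from $\varphi(u')$. So the colors used so far at each vertex are distinct. Also, $\gamma=\varphi(u)$ is not used at $u$.

The rank of a color in an original list exceeds its rank in the shortened list by at most one. Hence, on every arc of $G'$, the original ranks sum to at most $(\Delta-1)+2=\Delta+1$, as required.

\subsection*{Step 4: color the postponed incidentors}

In Case~3 we first color $g$. It must avoid $\alpha$ and the colors of the $\Delta-2$ incidentors of $G'$ at $x$, and nothing else. One of these incidentors is $h$. Its color is not $\varphi(x)=\alpha$, so by Observation~\ref{obs:opposite} it does not belong to the list of $g$. Thus at most $\Delta-2$ colors of this list are excluded, and $g$ can receive a color of rank at most $\Delta-1$. Since the color of $g'$ has rank at most~$2$, the rank condition holds on $e$.

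In all cases, only the high incidentors are now uncolored. Their mates have their first colors, so we can color them one at a time by Observation~\ref{obs:last}. The result is a good coloring of $G$ that avoids $\gamma$ at $u$. This contradiction proves Theorem~\ref{thm:strong}, and with it Theorem~\ref{thm:main}. \qed

\section{Conclusion and possible extensions}

Theorem~\ref{thm:main} determines the list size needed for incidentor coloring in terms of the maximum degree and the weights. Theorem~\ref{thm:strong} gives slightly more, as the two incidentors of an arc may have unrelated lists. We end with some comments on its limits and on its proof.

\subsection*{The hypotheses of Theorem~\ref{thm:strong}}

The opposite orders of the initial and final lists are essential when $\Delta$ is odd. Take a $\Delta$-regular multigraph in which every incidentor has the list $\{1,\dots,\Delta\}$, and suppose that all these lists are read in increasing order. Every rank is then used once at every vertex, so the ranks on an arc sum to $\Delta+1$ on average. In a good coloring they must therefore sum to exactly $\Delta+1$ on every arc, and the arcs with both ranks equal to $(\Delta+1)/2$ form a perfect matching. For every odd $\Delta\geq3$ there are $\Delta$-regular graphs with no perfect matching. This explains why an argument based on ranks alone settles the even case but not the odd one.

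Nor can a color be forbidden at two vertices of the same component. For $\Delta\geq2$, take $\Delta-1$ parallel arcs from $u$ to $v$ with all lists equal to $\{1,\dots,\Delta\}$. If $1$ is forbidden at $u$ and $\Delta$ is forbidden at $v$, then both vertices use the ranks $2,\dots,\Delta$, and the ranks on an arc sum to $\Delta+2$ on average.

\subsection*{From the maximum degree to local degrees}

Borodin, Kostochka and Woodall~\cite{BKW97} strengthened Galvin's theorem by showing that a bipartite multigraph can be properly edge-colored from lists of size $\max\{d(u),d(v)\}$ on each edge $uv$. It is natural to ask whether Theorem~\ref{thm:main} likewise holds under the condition $|L(e)|\geq\max\{d(u),d(v)\}+w(e)$ for every arc $e$ from $u$ to $v$. Our proof does not give this, since Step~1 raises the degrees by adding arcs.

\subsection*{Finding the coloring}

The proof is constructive. Step~1 splits a system into vertex-disjoint pieces, each with one forbidden color. For each piece, Step~2 requires one $f$-factor and at most one alternating tree. An $f$-factor can be found in polynomial time through Tutte's reduction to perfect matchings~\cite{T54} and Edmonds' algorithm~\cite{E65}. Step~3 then makes a single recursive call, with $\Delta$ decreased by two.

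If $G$ has $n$ vertices, there are thus at most $\lceil\Delta/2\rceil$ levels of recursion, and each level handles at most $n\Delta/2$ arcs in total. The $L$-coloring of Theorem~\ref{thm:main} can therefore be computed in polynomial time.

\end{document}
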